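\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dv}{div}

\title{The Entropic Discriminant as a Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sanyal, Sturmfels and Vinzant proved that the entropic discriminant of a real
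matrix is a non-negative form whose degree is a matroid invariant. We give a
short, self-contained proof. It uses one coordinate chart on the reciprocal
plane, the chain rule, and the norms of two functions. The equations, the
singularities and the Hilbert series of that variety are not needed. The same
norms yield an explicit formula for the entropic discriminant as a sum of squares.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Analytic centers in linear programming are critical points of
$\sum_j \log|x_j|$ on an affine space $\{A\x=\bb\}$. Throughout, $A$ is a real
$d\times n$-matrix of rank $d$ with non-zero columns $A_1,\ldots,A_n$, and we
write $\ell_j(\z)=\z\cdot A_j$. The critical points have coordinates
$x_j=1/\ell_j(\z)$, where the Lagrange multipliers $\z=(z_1,\ldots,z_d)$ satisfy
\begin{equation}\label{eq:system}
 \frac{A_1}{\ell_1(\z)}+\frac{A_2}{\ell_2(\z)}+\cdots+\frac{A_n}{\ell_n(\z)} \ = \ \bb .
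\end{equation}
The \emph{entropic discriminant} $H_A(\bb)$ of Sanyal, Sturmfels and Vinzant
\cite{SSV} detects multiple complex solutions of this system. It is defined up
to a scalar, and its factors carry multiplicities, which we recall in
Definition~\ref{def:H}. Up to sign, the Jacobian determinant of \eqref{eq:system} is
\[
 g(\x) \ = \ \det\bigl(A\,\diag(\x)^2A^T\bigr).
\]
One therefore expects to find $H_A(\bb)$ by multiplying the values of $g$ at all solutions.

\begin{example}\label{ex:small}
Let $A=\left(\begin{smallmatrix}1&0&-1\\0&1&-1\end{smallmatrix}\right)$, so that
$g=x_1^2x_2^2+x_1^2x_3^2+x_2^2x_3^2$. For general $\bb$ there are two critical
points $\x$ and $\x'$. They have the form $(b_1+t,\,b_2+t,\,t)$, where
$3t^2+2(b_1+b_2)t+b_1b_2=0$. We find
\[
 g(\x)\,g(\x') \ = \ \tfrac{4}{27}\,(b_1^2-b_1b_2+b_2^2)\cdot\bigl(b_1b_2(b_1-b_2)\bigr)^2 .
\]
The quadratic factor is $H_A(\bb)$. The remaining factor is a square, and it
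vanishes on the three lines spanned by the columns of $A$. \hfill$\diamond$
\end{example}

Our purpose is to give a simpler proof of the main theorem of \cite{SSV}.

\begin{theorem}[{\cite[Theorem 2]{SSV}}]\label{thm:main}
Assume that at least $d+1$ distinct lines occur among $\R A_1,\ldots,\R A_n$,
and let $\chi(t)$ be the characteristic polynomial of the matroid of $A$. Then
$H_A(\bb)$ is a non-constant homogeneous polynomial, so it defines a hypersurface, and
\begin{equation}\label{eq:degree}
 \deg H_A \ = \ 2(-1)^d\bigl(d\,\chi(0)+\chi'(0)\bigr).
\end{equation}
This number is $2(n-d)\binom{n-1}{d-2}$ when $A$ is generic. Suitably scaled,
$H_A$ is non-negative on $\R^d$.
\end{theorem}

We read off all of these assertions from an identity that extends Example~\ref{ex:small}:
\begin{equation}\label{eq:product}
 N(g) \ = \ H_A\cdot\Lambda^2, \qquad\text{where}\quad
 \Lambda(\bb)\,=\,\prod_J\lambda_J(\bb)^{m_J}.
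\end{equation}
Here the \emph{norm} $N(g)$ is the product of the values of $g$ at the critical
points. The $\lambda_J$ are real linear forms that define the hyperplanes
spanned by columns of $A$, and the $m_J$ are M\"obius invariants.

The proof has three steps. In Section~\ref{sec:boundary} we use the substitution
$s=1/z_d$ to compute two divisors on the reciprocal plane. The first is the
divisor of a coordinate. In Section~\ref{sec:norms} it gives the number of
solutions of \eqref{eq:system}. The second is the divisor of
$\dd z_1\wedge\cdots\wedge\dd z_d$. In Section~\ref{sec:ramification} it gives
\eqref{eq:product} and Theorem~\ref{thm:main}. Beyond first facts about
varieties, we quote only the rule that norms push divisors forward.
Section~\ref{sec:squares} is a supplement, in which we turn \eqref{eq:product}
into an explicit sum of squares.

The original proof takes the degree, the strata and the equations of the
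reciprocal plane from Proudfoot and Speyer \cite{PS}. It computes tangent cones,
deduces the singular locus, tests the boundary strata for ramification, and
applies B\'ezout's Theorem to $g$. Two of our ingredients come from that proof.
These are the decomposition \eqref{eq:divg} of the divisor of $g$
\cite[\S 6]{SSV}, and the idea of multiplying Hessians over a fiber
\cite[Corollary 6]{SSV}. What changes is that \eqref{eq:divg} becomes the chain
rule, and that the chart which proves it also supplies all the degrees. We do
not need to know where the map ramifies, or that the solutions of
\eqref{eq:system} are real for real $\bb$.

Parts of Theorem~\ref{thm:main} have since been obtained in other ways.
Sturmfels \cite{Stu} explains \eqref{eq:degree} by the Riemann--Hurwitz formula.
That route requires regularity in codimension one, as well as the degree and
genus of the central curve \cite{DSV}, which again rest on \cite{PS}. Kummer and
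Vinzant \cite[Corollary 6.2]{KV} prove that $H_A$ is a sum of squares, using a
determinantal representation of the Chow form and the theory of Ulrich sheaves.
Our argument uses none of these results. Where we reprove a known fact, we give its source.

\section{The boundary of the reciprocal plane}\label{sec:boundary}

We begin by describing the limits of the points $(1/\ell_1(\z),\ldots,1/\ell_n(\z))$.
For $F\subseteq[n]$, let $A_F$ be the submatrix with columns indexed by $F$, let
$W_F\subseteq\C^d$ be their span, and put $\rk F=\dim W_F$. The set $F$ is a
\emph{flat} if $A_j\notin W_F$ for all $j\notin F$. A \emph{basis} is a
$d$-subset of rank $d$. \emph{The letter $J$ always denotes a flat of rank $d-1$.}
For each $J$ we fix a real linear form $\lambda_J$ with kernel $W_J$.

For a flat $F$, let $X_F^\circ\subset\C^n$ be the set of all points of the form
\[
 x_j=1/\ell_j(\z)\ \text{ for } j\in F, \qquad x_j=0\ \text{ for } j\notin F,
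\]
where $\z\in\C^d$ and $\ell_j(\z)\neq0$ for $j\in F$. Inverting the non-zero
coordinates identifies $X_F^\circ$ with a dense open subset of the row space of
$A_F$. Hence its closure $X_F$ is an irreducible cone of dimension $\rk F$. For
$F=[n]$ we omit the subscript. The cone $X$ is the \emph{reciprocal plane} of $A$.
Its subset $X^\circ$ is smooth, with coordinates $z_1,\ldots,z_d$. The solutions
of \eqref{eq:system} are the points of $X^\circ$ in a fiber of
\[
 \pi\,:\,X\to\C^d,\quad \x\mapsto A\x .
\]
The following lemma is known from \cite{PS} and \cite[Lemma 27]{SSV}. The second
paragraph of its proof is the argument of \cite{SSV}.

\begin{lemma}\label{lem:finite}
The support $F$ of any point $p\in X$ is a flat, and $p\in X_F^\circ$. The map
$\pi$ is finite and surjective.
\end{lemma}

\begin{proof}
The set $X^\circ$ is constructible, so it is dense in $X$ in the Euclidean
topology. Choose a sequence $\z^{(k)}$ with $1/\ell_j(\z^{(k)})\to p_j$ for all $j$.
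Then $\ell_j(\z^{(k)})$ converges for $j\in F$ and is unbounded for $j\notin F$.
No form of the second kind can be a linear combination of forms of the first
kind, so $F$ is a flat. The linear map $(\ell_j)_{j\in F}$ has closed image, so
some $\z$ satisfies $\ell_j(\z)=1/p_j$ for all $j\in F$. Thus $p\in X_F^\circ$.

For this $\z$ we have $\z\cdot Ap=\sum_{j\in F}\ell_j(\z)\,p_j=|F|$. Hence $Ap=0$
only if $p=0$. By the graded Nakayama Lemma, $\C[X]$ is a finite module over
$\C[\bb]$. Since $\dim X=d$, the finite map $\pi$ is onto.
\end{proof}

The next lemma contains the only local computation in the proof of
Theorem~\ref{thm:main}. We regard $\omega=\dd z_1\wedge\cdots\wedge\dd z_d$ as a
rational differential form on $X$.

\begin{lemma}\label{lem:chart}
The prime divisors of $X$ that miss $X^\circ$ are the cones $X_J$, and $X$ is
smooth along each $X_J^\circ$. For every $j\in[n]$ we have
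\begin{equation}\label{eq:divisors}
 \dv(x_j)\ =\ \sum_{J\not\ni j}X_J \qquad\text{and}\qquad \dv(\omega)\ =\ -2\sum_J X_J .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:finite}, the set $X^\circ=X\cap(\C^*)^n$ is open in $X$, and
its complement is covered by the $X_F$ with $\rk F<d$. So every prime divisor
that misses $X^\circ$ is one of the $X_J$. On $X^\circ$, neither $x_j$ nor
$\omega$ has zeros or poles.

Now fix $J$. Renumber the columns so that $A_1,\ldots,A_{d-1}$ span $W_J$ and
$d\notin J$. A linear change of the coordinates $\z$ preserves $X$ and
multiplies $\omega$ by a constant, so we may assume $\ell_i=z_i$ for $i\le d$.
Put $\y=(z_1,\ldots,z_{d-1})$ and $s=1/z_d$. Write $\ell_j=k_j(\y)+c_jz_d$, and
note that $c_j=0$ if and only if $j\in J$. The parametrization of $X^\circ$ becomes
\begin{equation}\label{eq:chart}
 x_j=\frac{1}{k_j(\y)}\ \text{ for } j\in J,\qquad\quad
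 x_j=\frac{s}{c_j+s\,k_j(\y)}\ \text{ for } j\notin J .
\end{equation}
These formulas define a morphism $\phi$ on the open set $V\subset\C^d$ of points
$(\y,s)$ where no denominator vanishes. It maps $V\cap\{s\ne0\}$ onto $X^\circ$,
hence $V$ into $X$, and it maps $V\cap\{s=0\}$ onto $X_J^\circ$.

Let $\psi(\x)=(1/x_1,\ldots,1/x_{d-1},x_d)$, and let $X'$ be the open subset of
$X$ on which $\psi$ is defined and takes values in $V$. Then $\psi\circ\phi$ is
the identity on $V$. Also $\phi\circ\psi$ is the identity on $X^\circ$, and
therefore on $X'$, by density. So $\phi:V\to X'$ is an isomorphism. Thus $X$ is
smooth along $X_J^\circ$, and $X_J$ is a divisor with local equation $s$.
By \eqref{eq:chart}, the order of $x_j$ along $X_J$ is $0$ for $j\in J$ and $1$
for $j\notin J$. The order of $\omega$ is $-2$ because $\dd z_d=-\dd s/s^2$.
\end{proof}

The chart \eqref{eq:chart} is the simplest case of the local product structure
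of reciprocal planes \cite{EPW}. Both divisors in \eqref{eq:divisors} have been
studied on the matroid Schubert variety, which is a compactification of $X$.
See Crowley and Proudfoot \cite{CP} and Porcher \cite[\S 4]{Por}.

\section{Norms and matroids}\label{sec:norms}

In this section we count the solutions of \eqref{eq:system} by taking the norm
of a coordinate. Let $m$ be the degree of $\pi$. For $h\in\C[X]$, write $N(h)$
for the norm of $h$ in the field extension $\C(X)/\C(\bb)$. For \emph{general}
$\bb$, meaning all $\bb$ in a dense Zariski open set, the fiber $\pi^{-1}(\bb)$
consists of $m$ points of $X^\circ$, and
\begin{equation}\label{eq:norm}
 N(h)(\bb)\ =\prod_{\x\in\pi^{-1}(\bb)}h(\x).
\end{equation}
The push-forward $\pi_*Z$ of a prime divisor $Z\subset X$ is $\pi(Z)$,
multiplied by the degree of the map $Z\to\pi(Z)$. We use the rule
\begin{equation}\label{eq:push}
 \dv N(h)\ =\ \pi_*\dv(h) \qquad\text{for } h\neq0 .
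\end{equation}
It holds for every proper surjective map between irreducible varieties of the
same dimension \cite[Proposition 1.4]{Ful}. In particular $N(h)$ has no poles,
so it is a polynomial. Scaling $\bb$ scales the fiber. Hence, if $h$ is
homogeneous of degree $e$, then $N(h)$ is homogeneous of degree $em$.

For a flat $F$, choose a real basis of $W_F$ and regard $A_F$ as a matrix with
$\rk F$ rows. Its reciprocal plane is $X_F$, and its flats are the flats of $A$
contained in $F$. By Lemma~\ref{lem:finite}, the map $X_F\to W_F$, $\x\mapsto A\x$,
is finite and surjective. Let $m_F\geq1$ be its degree. Thus $m_\emptyset=1$,
$m_{[n]}=m$, and
\begin{equation}\label{eq:walls}
 \pi_*X_J\ =\ m_JW_J\ =\ \dv\bigl(\lambda_J^{m_J}\bigr).
\end{equation}

The \emph{M\"obius function} on flats is determined by $\mu(\emptyset)=1$ and
$\sum_{F\subseteq E}\mu(F)=0$ for each non-empty flat $E$. The
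\emph{characteristic polynomial} is $\chi(t)=\sum_F\mu(F)\,t^{d-\rk F}$. We now
recover the degree formula of \cite{PS}.

\begin{proposition}\label{prop:moebius}
Every flat $F$ satisfies $m_F=(-1)^{\rk F}\mu(F)$. In particular,
$m=(-1)^d\chi(0)$ and $\sum_Jm_J=(-1)^{d-1}\chi'(0)$.
\end{proposition}

\begin{proof}
By \eqref{eq:divisors}, \eqref{eq:push} and \eqref{eq:walls}, the norm $N(x_j)$
is a non-zero constant times $\prod_{J\not\ni j}\lambda_J^{m_J}$. Comparing degrees gives
\begin{equation}\label{eq:weisner}
 m\ =\ \sum_{J\not\ni j}m_J \qquad\text{for all } j\in[n].
\end{equation}
Fix a non-empty flat $E$ and an element $j\in E$. For each flat $F$ with
$j\in F\subseteq E$, we apply \eqref{eq:weisner} to the matrix $A_F$. This writes
$m_F$ as the sum of the $m_G$ over all flats $G\subset F$ with $j\notin G$ and
$\rk G=\rk F-1$. Each flat $G\subset E$ with $j\notin G$ occurs for exactly one
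$F$, namely the smallest flat containing $G\cup\{j\}$. Hence the terms of
$\sum_{F\subseteq E}(-1)^{\rk F}m_F$ with $j\in F$ cancel those with $j\notin F$.
So $(-1)^{\rk F}m_F$ obeys the recursion that defines $\mu(F)$.
\end{proof}

In terms of $\mu$, the relation \eqref{eq:weisner} is Weisner's Theorem \cite{Wei}.
Huh and Katz \cite{HK} use that theorem in their tropical computation of such degrees.

\begin{example}[Generic matrices]\label{ex:generic}
Let $n>d\ge2$, and suppose that all maximal minors of $A$ are non-zero. The
flats $J$ are the $(d-1)$-subsets of $[n]$. Each $X_J$ is a coordinate subspace
that maps isomorphically onto $W_J$, so $m_J=1$. Now \eqref{eq:weisner} gives
$m=\binom{n-1}{d-1}$. Using $(d-1)\binom{n-1}{d-1}=(n-d+1)\binom{n-1}{d-2}$, we get
\[
 dm-\sum_Jm_J\ =\ d\tbinom{n-1}{d-1}-\tbinom{n}{d-1}
 \ =\ (d-1)\tbinom{n-1}{d-1}-\tbinom{n-1}{d-2}\ =\ (n-d)\tbinom{n-1}{d-2}.
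\]
This is half of the generic degree in Theorem~\ref{thm:main}. \hfill$\diamond$
\end{example}

\section{The ramification cycle}\label{sec:ramification}

We now define $H_A$ precisely and take the norm of $g$. On $X^\circ$, the map
$\pi$ is given by \eqref{eq:system}. Its Jacobian matrix with respect to $\z$ is
$-\sum_jA_jA_j^T/\ell_j(\z)^2=-A\diag(\x)^2A^T$. Therefore
\begin{equation}\label{eq:chain}
 \pi^*(\dd b_1\wedge\cdots\wedge\dd b_d)\ =\ (-1)^d\,g\cdot\omega .
\end{equation}
The matrix $A\diag(\x)^2A^T$ is positive semidefinite for $\x\in\R^n$, and it is
definite at real points of $X^\circ$. Hence $g\ge0$ on $\R^n$, and $g$ is not
identically zero on $X$.

\begin{definition}\label{def:H}
The \emph{ramification cycle} $R$ is the divisor on $X$ of the form
$\pi^*(\dd b_1\wedge\cdots\wedge\dd b_d)$. The \emph{entropic discriminant} is
the polynomial $H_A(\bb)$, unique up to a scalar, with $\dv(H_A)=\pi_*R$.
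\end{definition}

By Lemma~\ref{lem:chart}, every prime divisor meets the smooth locus of $X$.
There $R$ is cut out by the Jacobian determinant of $\pi$ in local coordinates,
so $R$ is effective. This is the cycle of \cite[Definition 28]{SSV}. Indeed,
that definition stacks $A$ on the Jacobian matrix of the ideal of $X$, takes the
$n\times n$ minors, and discards components inside the singular locus. Near a
smooth point, the rows of that Jacobian matrix span the conormal bundle, so the
minors generate the same ideal as the determinant of $A$ on the tangent bundle.
Passing from cones to projective varieties changes neither multiplicities nor
degrees of maps.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take divisors in \eqref{eq:chain}. By Lemma~\ref{lem:chart}, the result is
\begin{equation}\label{eq:divg}
 \dv(g)\ =\ R\,+\,2\sum_JX_J .
\end{equation}
Applying $\pi_*$ and using \eqref{eq:push} and \eqref{eq:walls}, we see that
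$N(g)$ and $H_A\Lambda^2$ have the same divisor. We scale $H_A$ so that they are
equal. This is the identity \eqref{eq:product}. Since $g$ is homogeneous of
degree $2d$, it shows that $H_A$ is homogeneous of degree
\[
 \deg H_A\ =\ 2dm-2\sum_Jm_J .
\]
Proposition~\ref{prop:moebius} turns this into \eqref{eq:degree}, and
Example~\ref{ex:generic} gives its value for generic $A$.

To see that the degree is positive, fix a basis $I$ and sum \eqref{eq:weisner}
over $j\in I$. This gives $dm=\sum_J|I\setminus J|\,m_J$, and hence
\[
 \deg H_A\ =\ 2\sum_J\bigl(|I\setminus J|-1\bigr)\,m_J .
\]
No $J$ contains $I$, so no term is negative. Suppose that all terms vanish. Then
each $W_J$ is a coordinate hyperplane for the basis $(A_i)_{i\in I}$. Any column
$A_j$ can be extended to a basis of columns, so the line $\C A_j$ is an
intersection of hyperplanes $W_J$. It is therefore one of the $d$ coordinate
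axes. This contradicts our assumption that the columns span at least $d+1$ lines.

Finally, let $\bb\in\R^d$ be general. Complex conjugation permutes the fiber
$\pi^{-1}(\bb)$. In the product \eqref{eq:norm} for $N(g)$, a real point
contributes $g(\x)\geq0$, and a conjugate pair contributes $|g(\x)|^2\geq0$.
Hence $H_A(\bb)=N(g)(\bb)/\Lambda(\bb)^2\ge0$. Such points $\bb$ are dense in
$\R^d$, so $H_A$ is real and non-negative on all of $\R^d$.
\end{proof}

\begin{example}
The $3\times5$-matrix in \cite[Example 1]{SSV} has the columns
$e_1,e_2,e_3,e_1+e_2,e_1+e_3$. Its flats of rank two are $124$ and $135$, with
$m_J=2$, and $23,25,34,45$, with $m_J=1$. Formula \eqref{eq:weisner} with $j=1$
gives $m=4$, and
\[
 \Lambda\ =\ b_1\,b_2^2\,b_3^2\,(b_1-b_2)(b_1-b_3)(b_1-b_2-b_3).
\]
Thus $N(g)$ has degree $24$ and $\Lambda^2$ has degree $16$. Their quotient has
degree $8$, in agreement with the polynomial displayed in \cite{SSV}. \hfill$\diamond$
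\end{example}

\begin{remark}
The proof did not ask whether some $X_J$ occurs in $R$. In fact none does. At
real points of the chart \eqref{eq:chart}, the Cauchy--Binet formula gives
$g\ge\det(A_{[d]})^2x_1^2\cdots x_{d-1}^2s^2$. So $g$ has order at most two
along $X_J$, and \eqref{eq:divg} proves the claim. Consequently, the hypersurface
$\{H_A=0\}$ is the closure of the set of all $\bb$ for which \eqref{eq:system}
has a multiple solution.
\end{remark}

\section{Sums of squares}\label{sec:squares}

Theorem~\ref{thm:main} is now proved. One more norm gives the stronger theorem
of Kummer and Vinzant \cite{KV}, together with a formula for the squares.
Introduce an unknown $T_I$ for each basis $I$, and set
\[
 L(\x,T)\ =\ \sum_I\,\det(A_I)\Bigl(\,\prod_{i\in I}x_i\Bigr)\,T_I .
\]
The norm of $L$ is a form of degree $m$ in $T$ with coefficients in $\C(\bb)$.
We define $q_\alpha\in\C(\bb)$ by
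\begin{equation}\label{eq:q}
 \prod_{\x\in\pi^{-1}(\bb)}L(\x,T)\ =\ \Lambda(\bb)\sum_{|\alpha|=m}q_\alpha(\bb)\,T^\alpha
 \qquad\text{for general }\bb .
\end{equation}
As usual, $T^\alpha=\prod_IT_I^{\alpha_I}$ and $\alpha!=\prod_I\alpha_I!$.

\begin{theorem}\label{thm:sos}
The $q_\alpha$ are polynomials with real coefficients. With the scaling \eqref{eq:product},
\begin{equation}\label{eq:sos}
 H_A(\bb)\ =\ \sum_{|\alpha|=m}\alpha!\;q_\alpha(\bb)^2 .
\end{equation}
If $A$ is rational and the $\lambda_J$ are chosen over $\Q$, then each $q_\alpha$ lies in $\Q[\bb]$.
\end{theorem}

\begin{proof}
No $J$ contains a basis. So, for every complex vector $\tau=(\tau_I)$, the
function $L(\x,\tau)$ vanishes on all $X_J$. By \eqref{eq:push} and
\eqref{eq:walls}, its norm is divisible by $\Lambda$. This says that
$\sum_\alpha q_\alpha\tau^\alpha$ lies in $\C[\bb]$ for all $\tau$. By
interpolation, so does each $q_\alpha$. Conjugation permutes the fiber over a
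general real point, so $q_\alpha$ is real. In the rational case, the same
argument applies to all automorphisms of $\C$ and general points of $\Q^d$.

Fix a general $\bb$. For $\x\in\pi^{-1}(\bb)$, let $D_\x$ be the derivation
obtained from $L(\x,T)$ by replacing each $T_I$ with $\partial/\partial T_I$.
For $\x,\x'$ in the fiber, the Cauchy--Binet formula gives
\[
 D_\x\,L(\x',T)\ =\ \det\bigl(A\diag(\x)\diag(\x')A^T\bigr).
\]
This equals $g(\x)$ if $\x=\x'$. It vanishes if $\x\ne\x'$. Indeed, the two
points then have coordinates $\z\neq\z'$ on $X^\circ$, and the identities
$x_j-x_j'=x_jx_j'\,\ell_j(\z'-\z)$ imply
\[
 A\diag(\x)\diag(\x')A^T(\z'-\z)\ =\ A(\x-\x')\ =\ 0 .
\]
Now apply the operator
$\prod_\x D_\x=\Lambda(\bb)\sum_\alpha q_\alpha(\bb)\,(\partial/\partial T)^\alpha$
to both sides of \eqref{eq:q}. By the Leibniz rule, the left side becomes
$\prod_\x g(\x)=N(g)(\bb)$. The right side becomes
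$\Lambda(\bb)^2\sum_\alpha\alpha!\,q_\alpha(\bb)^2$. Comparing with
\eqref{eq:product} gives \eqref{eq:sos}.
\end{proof}

The coefficient vectors of the forms $L(\x,T)$ are analogues of Varchenko's
special vectors for master functions. He showed that those vectors are pairwise
orthogonal and that their squared lengths are Hessians \cite{Var}. The right
side of \eqref{eq:sos} is, up to a constant, the squared Bombieri norm
\cite{BBEM} of $\sum_\alpha q_\alpha T^\alpha$. Domokos \cite{Dom} uses
orthogonally invariant norms in a similar way for the discriminant of a symmetric matrix.

\begin{example}
In Example~\ref{ex:small} we have $L=x_1x_2T_{12}-x_1x_3T_{13}+x_2x_3T_{23}$ and
$\Lambda=b_1b_2(b_1-b_2)$. The form $\sum_\alpha q_\alpha T^\alpha$ equals
\[
 \tfrac19\Bigl((b_2-b_1)(T_{12}^2-2T_{13}T_{23})+b_1(T_{13}^2+2T_{12}T_{23})-b_2(T_{23}^2-2T_{12}T_{13})\Bigr).
\]
So \eqref{eq:sos} reads $H_A=\frac{2}{27}\bigl((b_1-b_2)^2+b_1^2+b_2^2\bigr)$.
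This is the factor $\frac4{27}(b_1^2-b_1b_2+b_2^2)$ found in the
introduction. \hfill$\diamond$
\end{example}

We end with two questions suggested by Theorem~\ref{thm:sos}.

\medskip
\noindent{\bf Questions:}
\begin{enumerate}
\item \emph{What is the dimension of the span of the $q_\alpha$?}\\
This dimension bounds the number of real squares needed for $H_A$. In the last
example, the six polynomials $q_\alpha$ span a space of dimension two.
\smallskip
\item \emph{Is there a combinatorial rule for the $q_\alpha$ in terms of the maximal minors of $(A,\bb)$?}\\
A sum of squares in these minors is asked for in \cite[\S 7]{SSV}. By the proof
of Proposition~\ref{prop:moebius}, the polynomial $q_\alpha$ attached to the
monomial $T_I^m$ is a constant times $\prod_J\lambda_J^{(|I\setminus J|-1)m_J}$.
\end{enumerate}

\begin{thebibliography}{10}

\bibitem{BBEM}
{\sc B.~Beauzamy, E.~Bombieri, P.~Enflo, and H.~L.~Montgomery}:
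{\em Products of polynomials in many variables},
J. Number Theory {\bf 36} (1990) 219--245.

\bibitem{CP}
{\sc C.~Crowley and N.~Proudfoot}:
{\em The geometry of zonotopal algebras II: Orlik--Terao algebras and Schubert varieties},
preprint, 2025.

\bibitem{DSV}
{\sc J.~A.~De Loera, B.~Sturmfels, and C.~Vinzant}:
{\em The central curve in linear programming},
Found. Comput. Math. {\bf 12} (2012) 509--540.

\bibitem{Dom}
{\sc M.~Domokos}:
{\em The discriminant of symmetric matrices as a sum of squares and the orthogonal group},
Comm. Pure Appl. Math. {\bf 64} (2011) 443--465.

\bibitem{EPW}
{\sc B.~Elias, N.~Proudfoot, and M.~Wakefield}:
{\em The Kazhdan--Lusztig polynomial of a matroid},
Adv. Math. {\bf 299} (2016) 36--70.

\bibitem{Ful}
{\sc W.~Fulton}:
{\em Intersection Theory}, second edition, Springer, Berlin, 1998.

\bibitem{HK}
{\sc J.~Huh and E.~Katz}:
{\em Log-concavity of characteristic polynomials and the Bergman fan of matroids},
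Math. Ann. {\bf 354} (2012) 1103--1116.

\bibitem{KV}
{\sc M.~Kummer and C.~Vinzant}:
{\em The Chow form of a reciprocal linear space},
Michigan Math. J. {\bf 68} (2019) 831--858.

\bibitem{Por}
{\sc T.~Porcher}:
{\em When is the matroid Schubert variety $\Q$-Gorenstein?},
{\tt arXiv:2608.21637}.

\bibitem{PS}
{\sc N.~Proudfoot and D.~Speyer}:
{\em A broken circuit ring},
Beitr\"age Algebra Geom. {\bf 47} (2006) 161--166.

\bibitem{SSV}
{\sc R.~Sanyal, B.~Sturmfels, and C.~Vinzant}:
{\em The entropic discriminant},
Adv. Math. {\bf 244} (2013) 678--707, {\tt arXiv:1108.2925}.

\bibitem{Stu}
{\sc B.~Sturmfels}:
{\em The Hurwitz form of a projective variety},
J. Symbolic Comput. {\bf 79} (2017) 186--196.

\bibitem{Var}
{\sc A.~Varchenko}:
{\em Bethe ansatz for arrangements of hyperplanes and the Gaudin model},
Mosc. Math. J. {\bf 6} (2006) 195--210.

\bibitem{Wei}
{\sc L.~Weisner}:
{\em Abstract theory of inversion of finite series},
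Trans. Amer. Math. Soc. {\bf 38} (1935) 474--484.

\end{thebibliography}

\end{document}
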